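\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\epsilon}
\newcommand{\tin}{\theta_{\rm in}}

\title{Demographic noise lowers the acceleration exponent of invasions with evolving dispersal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a stochastic lattice population with local competition, in which dispersal ability is inherited with small mutations. The cane toads equation, the standard deterministic model for such invasions, spreads like $t^{3/2}$. We prove that the individual-based front is located at $t^{5/4+o(1)}$, whatever the carrying capacity. This holds with positive probability for every initial trait, and with probability tending to one as the initial trait increases. The slowdown comes from the rapid coalescence of the lineages that carry the front. A formula for ties in first-passage percolation gives the sign and the size of the selection that remains.
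\end{abstract}

\maketitle

\section{Introduction and main result}

Reaction-diffusion equations are usually reliable, to leading order, for the spread of a large but finite population. For Fisher-KPP fronts with $N$ individuals per dispersal length, noise changes the speed by a relative amount of order $(\log N)^{-2}$ \cite{BD,BG,MMQ}.

This paper concerns invasions in which dispersal itself evolves. Their standard description is the cane toads equation \cite{BCMV},
\begin{equation}\label{eq:toads}
f_t=\theta f_{xx}+f_{\theta\theta}+f(1-\rho),\qquad \rho=\int_1^\infty f\,d\theta .
\end{equation}
Good dispersers accumulate at the edge of the range. As a result, the trait at the front grows linearly in time, and the front advances like $t^{3/2}$. We ask whether a finite population follows the same law. One might expect so, because the number of individuals per dispersal length tends to infinity during the invasion. We show that it does not, and we identify the correct exponent.

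\subsection*{The individual-based model}
We add a heritable trait to Mollison's spatial logistic birth process \cite{Mol}. Fix $K>0$, $p\in(0,2)$ and a centered random variable $\xi$ with $|\xi|\le1$ and variance $\sigma^2>0$. Set
\[
R(\theta)=K\theta^{p/2},\qquad k_R(z)=\tanh\Big(\frac1{2R}\Big)e^{-|z|/R},\quad z\in\Z ,
\]
so that $k_R$ is a probability kernel. Each site of $\Z$ is either vacant or occupied, forever, by one individual with a trait $\theta\ge1$. An individual at $x$ with trait $\theta$ places an offspring on each vacant site $y$ at rate $k_{R(\theta)}(y-x)$. The offspring has trait $\max(1,\theta+\xi)$, with an independent copy of $\xi$. Initially, the occupied sites are those with $x\le 0$, and they all carry the same trait $\tin\ge1$. The number of births is dominated by a Yule process with immigration, so there is no explosion.

If the site $x$ is placed at $x/K$, then $K$ is the carrying capacity per unit length. The Laplace kernel is the displacement of a juvenile that diffuses with diffusivity $\theta^p$ for an exponential time before settling. The case $p=1$ thus corresponds to \eqref{eq:toads}.

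Let $A_t$ be the occupied set at time $t$. Let $T(y)$ and $\theta_y$ be the birth time and the trait of the individual at $y$. The front lies between
\[
\underline X(t)=\max\{x:(-\infty,x]\cap\Z\subset A_t\}\qquad\text{and}\qquad\overline X(t)=\max A_t .
\]

\subsection*{The rate of acceleration}

\begin{theorem}\label{thm:main}
There are $c,C>0$, depending only on $K$, $p$ and the law of $\xi$, with the following property. Consider the event that, for all large $t$,
\[
c\,t^{1+p/4}(\log t)^{p/4}\le \underline X(t)\le\overline X(t)\le t^{1+p/4}e^{C(\log t)^{0.95}},
\]
and that every individual born at a large time $t$ has a trait $\theta$ with
\[
c\sqrt{t\log t}\le\theta\le\sqrt t\,e^{C(\log t)^{0.95}} .
\]
This event has positive probability for every $\tin\ge1$, and its probability is at least $1-C\tin^{-c}$.
\end{theorem}

For $p=1$ the front is at $t^{5/4+o(1)}$. In general the deterministic scaling is $t^{1+p/2}$, so that noise halves the excess of the exponent over $1$. The exponent does not depend on $K$. The lower bound also shows that the front is not exactly of order $t^{1+p/4}$.

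The theorem leaves two points open. We do not determine the subpolynomial factor. We also do not prove that the event has probability one, because our estimates do not control the process after an exceptional fluctuation.

\subsection*{Motivation and state of the art}
Accelerating invasions have been documented for cane toads in Australia \cite{PBWS}. The rate $t^{3/2}$ was derived formally in \cite{BCMV,Bouin}. It was proved in \cite{BMR} when competition is local or of finite range in the trait. It was proved in \cite{BHR} for the local model and, in a weak sense, for \eqref{eq:toads}. Calvez, Henderson, Mirrahimi and Turanova \cite{CHMT} showed, again in a weak sense, that the non-local competition in \eqref{eq:toads} lowers the prefactor. In all these results the exponent is that of the linearized equation.

Champagnat and M\'el\'eard \cite{CM} constructed individual-based models with evolving diffusivity, derived their large population limits on bounded time intervals, and observed acceleration in simulations. To our knowledge, the long-time acceleration exponent was not known for any such model with local competition. Stochastic and deterministic fronts are known to differ at leading order in two other settings: heavy-tailed dispersal \cite{BDKT} and slowly varying habitats \cite{MRT}. The exponent $5/4$ also appears in the formal analysis of a deterministic model with sexual reproduction \cite{DL}. There it is recombination that limits the variance of the trait.

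Lineages at a noisy pulled front are predicted to coalesce in a time of order $(\log N)^3$ \cite{BDMM}. This is proved for branching Brownian motion with absorption in \cite{BBS}. We need a weaker bound, but under local competition and from arbitrary initial fronts, and we prove it below.

\subsection*{Notation}
The constants $c,C>0$ may change from line to line. They depend only on $K$, $p$ and the law of $\xi$. We identify an individual with its site and count it among its own ancestors and descendants. Its \emph{root} is its ancestor in the initial population, and its \emph{lineage} is the path of ancestors leading from the root to it.

Our estimates involve a large parameter $\Theta$. An event holds \emph{with high probability} (w.h.p.) if, for every fixed $q$, its probability is $1-O(\Theta^{-q})$ once the constants in its description are chosen suitably in terms of $q$.

\section{Strategy of proof}

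This section is informal and is not used in the proofs.

\subsection*{Why the exponent changes}
At the front, raising the trait from $\theta$ to $\theta+1$ gives an advantage of order $1/\theta$. The mean trait therefore increases at a rate of order $\mathrm{Var}/\theta$, where $\mathrm{Var}$ is the variance of the trait at the front. In \eqref{eq:toads} this variance grows linearly in time, which gives $\theta\approx t$. In a finite population it is limited by the coalescence time, which we show to be $\theta^{o(1)}$. This gives $\theta=t^{1/2+o(1)}$, and the speed of the front is of order $\theta^{p/2}$.

\subsection*{Expansion around a neutral process}
During a time $\theta^{o(1)}$, about $\theta^{p/2}$ individuals are born, and their kernels differ by relative amounts of about $\theta^{-1}$. We compare with the \emph{neutral} process, in which all individuals use the same kernel. The likelihood ratio equals its first order expansion up to an error of about $\theta^{p/2-2}$. This is smaller than the effect of selection when $p<2$.

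\subsection*{The sign of selection}
The lower bound requires the first order term to be positive and large. There is no monotonicity to rely on, since a wider kernel produces fewer short jumps. We use the representation of competing growth by first-passage percolation, as in \cite{HP}. A Russo-type formula expresses the first order term as a sum over ties between two geodesics. Long tied branches favor the better disperser. Ties are rare, because the winning lineage avoids crowded regions, and an exact identity then forces tied branches to be long.

\subsection*{Staying on the unsaturated side}
To bound the population from below, we follow only those trajectories that stay ahead of a moving barrier. The size of the competition behind the barrier then plays no role. This device is used for \eqref{eq:toads} in \cite{BHR,CHMT}. Confining a branching random walk to a tube is standard in the study of noisy fronts, see \cite{BG}.

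\section{The propagation rate}

\subsection{Two propositions on a single window}
Let $\Theta$ be large. We call it the \emph{level}, and we set
\[
\varrho=K\Theta^{p/2},\quad L=\log\varrho,\quad H=\exp(L^{0.95}),\quad D=H^{10},\quad r_0=\lceil H^2\varrho\rceil,\quad r_1=\lceil D\varrho\rceil .
\]
Then $L\asymp\log\Theta$ and $D=\Theta^{o(1)}$, while $H$ is larger than any power of $L$.

\begin{definition}
A set $A\subset \Z$ is \emph{narrow at} $n\in A$ if it contains all sites $x\le n-L^{3/2}\varrho$ and no site $x>n+L^{3/2}\varrho$. A configuration is \emph{good at} $n$ if its occupied set is narrow at $n$, all traits are at most $4\Theta$, $\theta_n\in[\Theta/3,3\Theta]$, and $|\theta_x-\theta_n|\le H^2$ for all occupied $x\ge n-L^3\varrho$.
\end{definition}

In the next two statements, the process starts from a configuration that is good at $0$, and $\vartheta$ is the trait at the site $0$. They are proved in Section~\ref{sec:compare}.

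\begin{proposition}\label{prop:window}
With probability $1-O(\Theta^{-10})$, the following hold.
\begin{enumerate}[(i)]
\item We have $cD\le T(r_1)\le CD$, and all individuals born up to time $T(r_1)$ have traits within $CD$ of $\vartheta$.
\item The set $A_{T(r_1)}$ is narrow at $r_1$, and $|\theta_x-\theta_{r_1}|\le H^2$ for all its sites $x\ge r_1-L^4\varrho$.
\item We have $|\theta_{r_0}-\vartheta|\le CH^2$ and $|\theta_{r_0+r_1}-\vartheta|\le CD$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:selection}
Let $\chi$ denote truncation to $[-D^2,D^2]$. Then $\E\,\chi(\theta_{r_1}-\vartheta)^2\le CD$, and
\[
\frac{LD}{\Theta}\le \E\,\chi(\theta_{r_0+r_1}-\vartheta)-\E\,\chi(\theta_{r_0}-\vartheta)\le\frac{D^5}{\Theta}.
\]
\end{proposition}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
\textbf{Step one: a corrected trait.}
Suppose that, at time $T(n_0)$, the configuration is good at $n_0$ and $\theta_{n_0}\in[\Theta,5\Theta/4]$. Let $n_i=n_0+ir_1$, and let $\F_i$ be the history up to time $T(n_i)$. The window from $T(n_i)$ to $T(n_{i+1})$ is \emph{successful} if the translates of (i) and (ii) of Proposition~\ref{prop:window} hold. Let $\iota$ be the first $i$ such that $\theta_{n_i}\notin[\Theta/2,2\Theta]$ or the window ending at $T(n_i)$ is unsuccessful. Until a window fails, the configuration is good at each $n_i$ with $i\le\iota$. Define
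\[
V_i=\theta_{n_i}+\E\big[\chi(\theta_{n_i+r_0}-\theta_{n_i})\,\big|\,\F_i\big].
\]
For a good configuration, Proposition~\ref{prop:window}.(iii) gives $|V_i-\theta_{n_i}|\le CH^2$.

Let $\Delta_i=V_{i+1}-V_i$ if $i<\iota$ and the window starting at $T(n_i)$ is successful, and let $\Delta_i=0$ otherwise. Outside an event of conditional probability $O(\Theta^{-10})$, the window is successful and no truncation is active. By the tower property and Proposition~\ref{prop:selection}, on $\{i<\iota\}$,
\begin{equation}\label{eq:incr}
\frac{LD}{2\Theta}\le\E[\Delta_i|\F_i]\le\frac{2D^5}{\Theta},\qquad \E[\Delta_i^2|\F_i]\le CD,\qquad|\Delta_i|\le CD .
\end{equation}
Let $\Sigma_j=\sum_{i<j}\Delta_i$. Then $\Sigma_j\le2\Theta$. Moreover, $\Sigma_j=\theta_{n_j}-\theta_{n_0}+O(H^2)$ for $j\le\iota$ if no window has failed.

\textbf{Step two: crossing one level.}
Let $\alpha=\e L/\Theta$, where $\e>0$ is a small constant. By \eqref{eq:incr}, on $\{i<\iota\}$,
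\[
\E[e^{-\alpha\Delta_i}|\F_i]\le\exp\Big(-\frac{\e L^2D}{4\Theta^2}\Big),\qquad
\E[e^{\alpha\Delta_i}|\F_i]\le\exp\Big(\frac{D^6}{\Theta^2}\Big).
\]
We apply the maximal inequality to the two associated supermartingales. With probability at least $1-Ce^{-\e L/4}$,
\[
\Sigma_j\ge-\frac\Theta4+\min(j,\iota)\frac{LD}{4\Theta}\quad\text{for all }j,
\qquad
\Sigma_j\le\frac\Theta2\quad\text{for }j\le\frac{\Theta^2}{D^6}.
\]
The first inequality gives $\iota\le9\Theta^2/(LD)$. The probability that one of that many windows fails is $O(\Theta^{-8})$. Hence, with probability at least $1-C\Theta^{-c}$, no window fails, the trait leaves $[\Theta/2,2\Theta]$ upward, and
\begin{equation}\label{eq:duration}
\Theta^2/D^6\le T(n_\iota)-T(n_0)\le C\Theta^2/L .
\end{equation}
By Proposition~\ref{prop:window}.(i) and (ii), the assumption of Step one then holds at $n_\iota$ for the level $2\Theta$.

\textbf{Step three: conclusion.}
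If $\tin$ is large, the initial configuration satisfies this assumption with $\Theta=\tin$ and $n_0=0$. Summing over dyadic levels, all of them are crossed in this way with probability at least $1-C\tin^{-c}$. On this event, let $\Theta(t)$ be the level at time $t$. By \eqref{eq:duration}, for large $t$,
\[
c\sqrt{t\log t}\le\Theta(t)\le\sqrt t\,e^{C(\log t)^{0.95}} .
\]
Individuals born at time $t$ have traits comparable to $\Theta(t)$. Each window lasts a time comparable to $D$ and moves the front by a distance comparable to $D\varrho$. Thus $\underline X(t)$ and $\overline X(t)$ are both comparable to $\int_0^t\Theta(s)^{p/2}ds$, which gives the stated bounds.

For arbitrary $\tin$, fix a large $\Theta\ge\tin$ and then a large $n$. With positive probability, the first $n$ births occur at $1,\dots,n$ in this order, each from its left neighbor, with a mutation that is at least $c$ when the trait of the parent is below $\Theta+1$ and is nonpositive otherwise. The traits then reach $[\Theta,\Theta+2]$ and stay there. The resulting configuration is good at $n$, and the argument above applies from time $T(n)$.
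\end{proof}

\section{Basic properties of the neutral process}

In Sections 4 to 6, all individuals use the same kernel $k=k_R$, where $\varrho/3\le R\le3\varrho$. The law of this process is denoted by $\P^0$.

\subsection{First-passage percolation and rough bounds}
Give each oriented edge $e=(x,y)$ an independent exponential weight $\tau_e$ of rate $k_e=k(y-x)$. Let $T(x,y)$ be the least total weight of a path from $x$ to $y$. By the lack of memory, the process is realized by $T(y)=\min_{x\in A_0}T(x,y)$, and the lineage of $y$ is the minimizing path. The mutations $\xi_y$ are attached to the sites and are independent of the weights. The occupied set is an attractive Markov process: deleting individuals at a given time makes it stochastically smaller afterwards.

We use the rescaled positions $\bar x=x/R$ and write $z_e=\bar y-\bar x$. A \emph{cell} is an interval of length one in rescaled space. For a path, $m$ is its number of edges and $d=\sum\tau_e$ is its duration. We set
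\[
J=[-D^3\varrho,D^3\varrho]\cap\Z,\qquad w=L^{0.9},\qquad h=w^2,\qquad\lambda=\frac1{\sqrt3},\qquad c_*=\frac{3\sqrt3}2 .
\]
The function $(1-\lambda^2)^{-1}=\int\frac12e^{\lambda z-|z|}dz$ has value $3/2=\lambda c_*$ and derivative $c_*$ at this $\lambda$. Let $k^\lambda(z)=k(z)e^{\lambda z/R}$ and $\phi=\sum_zk^\lambda(z)=3/2+O(1/R)$. The \emph{pressure} on a site $y$ is
\[
\pi_t(y)=\sum_{x\in A_t}k(y-x)\le1,\qquad\text{and we write }\pi(y)=\pi_{T(y)-}(y).
\]

We use two first moment bounds. First, let $Z_t=\sum_{x\in A_t}e^{\lambda\bar x}$. Then $e^{-\phi t}Z_t$ is a supermartingale. Hence, with probability at least $1-2/u$,
\begin{equation}\label{eq:Z}
Z_t\le uZ_0e^{3t/2}\qquad\text{for all }t\le D^2 .
\end{equation}
Second, suppose that $\int_0^\infty\sum_zk(z)e^{G(\tau,z/R)}d\tau\le1-c$. The density of $\tau_e$ is at most $k_e$. So the sum of $\exp\sum_eG(\tau_e,z_e)$ over all self-avoiding paths starting in $J$ has expectation at most $C|J|$. Therefore, w.h.p., all these paths satisfy
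\begin{equation}\label{eq:paths}
\sum_eG(\tau_e,z_e)\le CL .
\end{equation}

\begin{lemma}\label{lem:rough}
Let $A_0$ be narrow at $0$. The following hold w.h.p.
\begin{enumerate}[(i)]
\item $T(x,y)\le C(L+|\bar y-\bar x|)$ whenever $|x|,|y|\le2D^3\varrho$.
\item The lineages of the individuals born during $(0,D^2]$ lie in $[-CL^{3/2}R,CD^2R]$. Their edges satisfy $|z_e|\le CL$, and their segments satisfy $m+\sum|z_e|\le C(d+L)$.
\item If $y<x$, $T(x)\le D^2$ and $T(y)\ge\max(T(x),L^2)$, then $T(y)-T(x)\le CL$ and $\bar x-\bar y\le CL$. In particular, $A_t$ is narrow at its rightmost site for all $t\in[L^2,D^2]$.
\end{enumerate}
Moreover, for $0<n\le2D\varrho$, the time $T(n)$ and the number of edges of the lineage of $n$ have fourth moments at most $CD^4$.
\end{lemma}

\begin{proof}
Run the process from $\{x\}$. An occupied cell sends an offspring to an adjacent empty cell at rate at least $c$. If $j$ of the $N$ sites of a cell are occupied, another one is filled at rate at least $c\min(j,N-j)$. Comparison with a sum of independent exponential variables gives $\E^0e^{cT(x,y)}\le R^C2^{|\bar y-\bar x|}$. This proves (i) and the moment bound for $T(n)$. The expected number of self-avoiding paths ending at $n$ with $m$ edges and duration at most $m/10$ is at most $(m/10)^m/m!\le e^{-m}$. This gives the other moment bound.

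The edges $(x,y)$ with $x\le D^3\varrho$, $y\notin A_0$ and $|z_e|>CL$ have total rate at most $R^2e^{-CL}$. So w.h.p. none of them has weight at most $D^2$. Now apply \eqref{eq:paths} with $G=1+|z|/2-7\tau$, for which the integral tends to $2e/7<1$. Statement (ii) follows by induction over the births.

For (iii), note that by (i) all sites up to $2L^{3/2}\varrho$ are occupied before time $L^2$. Hence $y$ lies to the right of $A_0$, and $x$ has an ancestor $x'$ with $|\bar x'-\bar y|\le CL$. By (i), $T(x')\le T(x)\le T(y)\le T(x')+CL$. We conclude by applying (ii) to the segment from $x'$ to $x$.
\end{proof}

\subsection{Growth ahead of the saturated zone}

\begin{lemma}\label{lem:growth}
There are constants $C_0,C_1$ with the following property. Let $A_0$ be bounded above, and let $B\subset A_0$ consist of $N\ge e^{C_1w}$ individuals in the cell $[a,a+1]$. Let $h\le h'\le2h$ and $|u|\le w$. Say that \emph{crowding} occurs if, at some time $t\le h'$, more than $R/h^2$ individuals satisfy $\bar x\ge a+c_*t-C_0w$. Outside an event of probability $\exp(-e^w)$, either crowding occurs or both of the following hold:
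\begin{enumerate}[(i)]
\item at time $h'$, the set $B$ has at least $Ne^{-\lambda u}/h$ descendants in the cell $[a,a+1]+c_*h'+u$;
\item at each time $t\le h'$, it has a descendant within rescaled distance $C_0w$ of $a+c_*t$.
\end{enumerate}
If $A_0=B$, crowding has probability at most $Ne^{(C_1-1)w}/R$.
\end{lemma}

\begin{proof}
Consider an auxiliary branching random walk on the real line, started from the rescaled positions of $B$. Its particles do not move. They give birth at rate $1-C/h$, with displacement density $\frac12e^{-|z|}$. A particle is killed as soon as its distance to $a+c_*t$ exceeds $(C_0-1)w$.

Divide the line into intervals of length $1/h$. Before crowding, each interval that meets this tube has an occupied fraction $O(1/h)$. Consider a real individual and an auxiliary particle lying in the same interval. The former gives birth into any interval meeting the tube at a rate at least that of the latter. By thinning, we may therefore couple the two processes so that, until crowding, the living particles are matched with distinct descendants of $B$ lying in the same intervals.

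Let $Y_i$ be the number of living descendants of the $i$th particle that lie, at time $h'$, in the middle third of the target cell. Let $S$ be a compound Poisson process with L\'evy density $\frac12e^{\lambda z-|z|}$, minus $c_*t$, started from the appropriate point of $[0,1]$. It is centered. The many-to-one formula \cite{HR} gives
\[
\E Y_i=\E\Big[e^{-\lambda(S_{h'}-S_0)}(1-C/h)^{\mathcal N};\ \sup_{t\le h'}|S_t|\le(C_0-1)w,\ S_{h'}-u\in[\tfrac13,\tfrac23]\Big],
\]
where $\mathcal N$ is the number of jumps of $S$.

We use Stone's local limit theorem \cite{Stone}: for fixed $\ell$, the difference $\sqrt t\,\P(S_t\in[b,b+\ell])-\ell g(b/\sqrt t)$ tends to $0$ uniformly in $b$, where $g$ is the limiting Gaussian density. Thus the condition on the endpoint has probability at least $c/w$. The probability that it holds and that $S$ leaves the tube is at most $C/(C_0^2w)$. To see this, apply Kolmogorov's maximal inequality on the half of $[0,h']$ where the exit occurs, reversing time if it is the second half, and the local limit theorem on the other half. Finally, $\P(\mathcal N>10h)\le e^{-ch}$. For $C_0$ large, we obtain $\E Y_i\ge ce^{-\lambda u}/w\ge2e^{-\lambda u}/h$.

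From any point of the tube, the expected number of living descendants at any later time is at most $e^{2\lambda C_0w}$. The many-to-two formula \cite{HR} then gives $\E Y_i^2\le e^{Cw}$. The $Y_i$ are independent and nonnegative, so
\[
\P\Big(\sum Y_i\le\frac12\sum\E Y_i\Big)\le\exp\Big(-\frac{(\sum\E Y_i)^2}{8\sum\E Y_i^2}\Big)\le\exp(-Ne^{-Cw}).
\]
For $C_1$ large this proves (i). We obtain (ii) by following the ancestors of a surviving particle. The last claim follows from \eqref{eq:Z}, after increasing $C_1$.
\end{proof}

\begin{lemma}\label{lem:speed}
With probability at least $1-R^{-1/2}$, all $x\le y$ in $J$ satisfy
\[
T(x,y)\le(1+L^{-7/4})\frac{\bar y-\bar x}{c_*}+CL .
\]
\end{lemma}

\begin{proof}
Cover $J$ by $O(D^3)$ cells. Run the process from $N=\lceil e^{C_1w}\rceil$ sites of one of them. Apply Lemma~\ref{lem:growth} repeatedly with $h'=h$ and $u=-\lambda^{-1}\log h$. After each step, keep $N$ individuals in the target cell and delete all others. Each step fails with probability at most $R^{-1+o(1)}$, and $O(D^6)$ steps are needed for all the cells together.

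If no step fails, then from each cell the process keeps an individual within rescaled distance $Cw$ of a line of slope
\[
c_*-\frac{\log h}{\lambda h}\ge\frac{c_*}{1+L^{-7/4}} .
\]
By Lemma~\ref{lem:rough}.(i), it takes time at most $CL$ to go from $x$ to any site of its cell, and time at most $CL$ to reach $y$ from a site at rescaled distance $Cw$.
\end{proof}

\subsection{Qualitative properties of lineages}
A lineage is almost as fast as the fastest path of the branching random walk. This forces it to make long jumps and to avoid competition.

\begin{lemma}\label{lem:lineage}
Let $A_0$ be narrow at $0$. With probability at least $1-CR^{-1/2}$, the following hold.
\begin{enumerate}[(i)]
\item Every segment of a lineage that ends at a site born during $[L^2,D^2]$ satisfies
\[
\sum_e\tau_e(|z_e|-1)\ge\frac m2-CL\qquad\text{and}\qquad d\le m+CL .
\]
\item The lineage $\gamma$ of $r_0+r_1$ satisfies $\sum_{y\in\gamma\setminus A_0}\pi(y)\le CDL^{-21/20}$.
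\end{enumerate}
\end{lemma}

\begin{proof}
(i) For such a segment,
\begin{equation}\label{eq:deficit}
\tfrac32d-\lambda\sum z_e\le\tfrac32L^{-7/4}d+CL .
\end{equation}
This follows from Lemma~\ref{lem:speed} if $\sum z_e\ge0$, and from Lemma~\ref{lem:rough}.(iii) otherwise.

Let $\nu$ be the law with density $\frac12e^{\lambda z-|z|-3\tau/2}$, where $\tau>0$. Under $\nu$, the variables $\tau$ and $|z|$ are independent, with means $2/3$ and $2$. Let $g$ be either $\frac12-\tau(|z|-1)$ or $\tau-1$. Then $g+\tau/10$ has negative mean and is bounded above by $2\tau+1$. Hence $\int e^{\e(g+\tau/10)}d\nu<1$ for a small constant $\e>0$. For large $R$, we may thus apply \eqref{eq:paths} to $G=\lambda z-\frac32\tau+\e(g+\tau/10)$. Adding \eqref{eq:deficit} gives $\sum_eg(\tau_e,z_e)\le CL$, as required.

(ii) H\"older's inequality gives $\pi_t(y)^{5/3}\le CR^{-1}\sum_{x'\in A_t}e^{-1.6|\bar y-\bar x'|}$. Also, $k^\lambda(y-x)\le k^\lambda(x'-x)e^{(1+\lambda)|\bar y-\bar x'|}$, and $1+\lambda<1.6$. Therefore, for every $x$,
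\[
\sum_yk^\lambda(y-x)\pi_t(y)^{5/3}\le C\sum_{x'\in A_t}k^\lambda(x'-x).
\]
Since $e^s\le1+2s$ on $[0,1]$, there is a constant $\kappa>0$ such that
\begin{equation}\label{eq:vacant}
\sum_{y\notin A_t}k^\lambda(y-x)e^{\kappa\pi_t(y)^{5/3}}\le\phi .
\end{equation}
Let $\Pi(x)$ be the sum of $\pi(y)^{5/3}$ over the ancestors $y\notin A_0$ of $x$. By \eqref{eq:vacant}, the process
\[
e^{-\phi t}\sum_{x\in A_t}e^{\lambda\bar x+\kappa\Pi(x)}
\]
is a supermartingale. Its initial value is at most $e^{CL^{3/2}}$, so w.h.p. it stays below $e^{C'L^{3/2}}$. For $n=r_0+r_1$, Lemma~\ref{lem:speed} then yields
\[
\kappa\Pi(n)\le\phi T(n)-\lambda\bar n+CL^{3/2}\le CDL^{-7/4}.
\]
The lineage has at most $CD$ edges by Lemma~\ref{lem:rough}. Another application of H\"older's inequality bounds the sum in (ii) by $CD(L^{-7/4})^{3/5}$.
\end{proof}

\section{Coalescence of lineages}

\begin{lemma}\label{lem:trial}
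There is a constant $C_2$ such that the following holds with probability at least $1/2$, whenever $A_0$ is narrow at some site. There is an individual born during $(0,L^2]$ whose descendants exert, at time $L^2$, at least a fraction $e^{-C_2w}$ of the pressure on every vacant site.
\end{lemma}

\begin{proof}
Write $Z_0=e^{\lambda\zeta}$, and call $\zeta+c_*t-a$ the \emph{depth} of the rescaled position $a$ at time $t$. By \eqref{eq:Z}, with probability $1-o(1)$ we have
\begin{equation}\label{eq:Z2}
Z_t\le e^{w+\lambda(\zeta+c_*t)}\qquad\text{for all }t\le L^2 .
\end{equation}
On this event there are at most $e^{w+\lambda\delta}$ individuals of depth at most $\delta$, and the pressure at depth $\delta$ is at most $CR^{-1}e^{w+\lambda\delta}$.

\textbf{Step one: an individual of small depth.}
Let $N_j\le R+1$ be the number of initial individuals with depth in $[j,j+1)$. Then $\sum_{j\ge0}N_je^{-\lambda j}\ge1$. The terms with $j>2L$ sum to $o(1)$, because $2\lambda>1$. So $N_j\ge e^{\lambda j}/(5L)$ for some $j\le2L$. Keep
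\[
N=\min\big(N_j,\lfloor Re^{-C_1w}\rfloor\big)\ge e^{\lambda j-Cw}
\]
of these individuals, and delete all others.

Apply Lemma~\ref{lem:growth} repeatedly with $h'=h$ and $u=w$. Each time, keep only the guaranteed number of individuals, rounded up, and stop when this number is below $e^{C_1w}$. This takes a deterministic number $i\le CL/w$ of steps, each failing with probability at most $2e^{-w}$. At the end $N(e^{-\lambda w}/h)^i<e^{C_1w}$, so the final depth is at most $j+1-iw\le Cw$. By attractiveness, with probability $1-o(1)$ the original process has an individual of depth at most $Cw$ at time $t_0=ih\le CL^{1.9}$.

\textbf{Step two: a founder.}
Consider a cell $[a,a+1]$ containing the rightmost individual at time $t_0$. For a further time of order $w$, \eqref{eq:Z2} shows that this cell contains $R^{o(1)}$ individuals. Each of them therefore gives birth inside it at rate at least $c$. We compare with a Yule process. With probability $1-o(1)$, by time $t_1=t_0+Cw$ the rightmost individual has had a child $o$ with at least $e^{(C_1+1)w}$ descendants in the cell. The depth $\delta_0$ of $a$ at time $t_1$ satisfies $|\delta_0|\le Cw$.

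\textbf{Step three: its descendants spread through the front.}
Let $\delta_1=(L-C_3w)/\lambda$, where $C_3$ is large. Fix $t\in[L^2/2,L^2]$ and $\delta\in[\delta_0,\delta_1]$. Split $[t_1,t]$ into $i_*=\lfloor(t-t_1)/h\rfloor\asymp L^{0.2}$ equal intervals. On each of them, apply Lemma~\ref{lem:growth} to the descendants of $o$ in the current cell, with $u=-(\delta-\delta_0)/i_*$. This time we delete nobody.

We have $|u|\le w$. By \eqref{eq:Z2} and the choice of $C_3$, crowding does not occur. Since $h^{i_*}\le e^w$, the number of individuals that we follow stays above $e^{C_1w}$. Thus, at time $t$, the individual $o$ has at least $e^{\lambda(\delta-\delta_0)}$ descendants in a cell of depth $\delta$. With probability $1-o(1)$, this holds simultaneously for all such $t\in L^2-\mathbb N$ and $\delta\in\delta_0+\mathbb N$.

\textbf{Step four: comparison of pressures.}
Beyond the rightmost individual, the fraction of the pressure due to the descendants of $o$ is constant, because the kernel is exponential. It is therefore enough to consider a vacant site $y\le\overline X(L^2)+1$. Its depth $\delta$ at time $L^2$ is at least $-2w$ by \eqref{eq:Z2}, and at most $CL$ by Lemma~\ref{lem:rough}.(iii).

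If $\delta\le\delta_1$, then $o$ has at least $e^{\lambda\delta-Cw}$ descendants within rescaled distance $Cw$ of $y$. They exert a pressure at least $R^{-1}e^{\lambda\delta-Cw}$, out of a total at most $CR^{-1}e^{w+\lambda\delta}$. If $\delta>\delta_1$, then $y$ had depth $\delta_1$ at some time in $[L^2-CL,L^2]$. Individuals never die, so $o$ has at least $Re^{-Cw}$ descendants within bounded rescaled distance of $y$. They exert a pressure at least $e^{-Cw}$, out of a total at most $1$.
\end{proof}

\begin{lemma}\label{lem:coal}
Let $A_0$ be narrow at $0$. W.h.p., for every $t\in[H,D^2]$, any two individuals born during $[t,D^2]$ have a common ancestor born after time $t-H$.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the history of the occupied set, without the genealogy. Given $\mathcal O$, the parents of the different sites are independent. The parent of $y$ is $x\in A_{T(y)-}$ with probability $k(y-x)/\pi(y)$.

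Fix an integer $s\ge L^2$. Let $s_j=s+jL^2$ for $j\le j_*=\lfloor H/(2L^2)\rfloor$, and assume that $s_{j_*}\le D^2$. Let $\omega_j$ be the conditional probability, given $\mathcal O$, of the event of Lemma~\ref{lem:trial} for the interval $(s_j,s_{j+1}]$. It depends only on the occupied set up to time $s_{j+1}$. If $A_{s_j}$ is narrow, its conditional mean given the past at time $s_j$ is at least $1/2$.

Take two sites $y,y'$ born after $s_{j_*}$. Let $y_j,y_j'$ be their earliest ancestors born after $s_j$. Condition on $\mathcal O$ and on two distinct values of $y_{j+1},y'_{j+1}$. The parents of these two sites are independent samples from the pressures exerted on them at time $s_{j+1}$. They are also independent of the genealogy of $A_{s_{j+1}}$. Hence, with probability at least $e^{-2C_2w}\omega_j$, both parents descend from one individual born during $(s_j,s_{j+1}]$, and then $y_j=y_j'$. It follows that
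\[
\P^0(y_0\ne y'_0\,|\,\mathcal O)\le\prod_{j<j_*}\big(1-e^{-2C_2w}\omega_j\big).
\]
On the event that all the sets $A_{s_j}$ are narrow, the expectation of this product is at most
\[
\big(1-\tfrac12e^{-2C_2w}\big)^{j_*}\le e^{-\sqrt H}.
\]
We conclude with Lemma~\ref{lem:rough} and a union bound over $s$ and $y,y'\in J$, taking $s=\lceil t-3H/4\rceil$.
\end{proof}

\section{A formula for ties}

Let $A_0$ be narrow at $0$. Fix $n\notin A_0$ with $0<n\le 2D\varrho$, and let $\gamma$ be its lineage. A \emph{challenge} is a pair $(x',y)$ such that $y\in\gamma\setminus A_0$, $T(x')<T(y)$, and $x'$ is not the parent of $y$. It defines a rival path $\gamma'$, which follows the lineage of $x'$, then the edge $(x',y)$, and then $\gamma$. The edges of $\gamma$ that are not in $\gamma'$ form a segment $\beta$ ending at $y$. We write $d_\beta$ for its duration. For a function $\Psi$ of the challenge, set
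\[
\langle\Psi\rangle=\E^0\sum_{(x',y)}k(y-x')\,\Psi .
\]
The challenges at a given site $y$ have total weight at most $\pi(y)\le1$.

For an edge $e=(x,y)$ with $y\notin A_0$, let $I_e$ be the indicator that $x$ is the parent of $y$, and let $U_e=(T(y)-T(x))_+$.

\begin{lemma}\label{lem:tie}
Let $F$ be a bounded function of the path $\gamma$ and of the mutations. For each $e=(x,y)$, let $b_e$ be a bounded function of the lineage of $x$ and of the mutations. Assume that $b_e$ vanishes identically for all but finitely many $e$, and let $M=\sum_eb_e(I_e-k_eU_e)$. Then
\begin{align}
\E^0[FM]&=\Big\langle\big(F(\gamma)-F(\gamma')\big)\sum_{e\in\beta}b_e\tau_e\Big\rangle,\label{eq:tie1}\\
\langle d_\beta\rangle&=\E^0\sum_{e\in\gamma}(1-k_e\tau_e).\label{eq:tie2}
\end{align}
\end{lemma}

\begin{proof}
Fix the mutations, an edge $e=(x,y)$, and all the weights except $\tau_e$. The lineage of $x$ cannot use $e$, so $T(x)$ and $b_e$ are fixed. There is $u\ge0$ such that $I_e=\1_{\{\tau_e<u\}}$ and $U_e=\min(\tau_e,u)$. Hence $I_e-k_eU_e$ has mean zero.

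There is also a threshold $\tau^*\in[0,u]$ with the following property. For $\tau_e<\tau^*$, the lineage $\gamma$ is a fixed path $\gamma^+$ that contains $e$. For $\tau_e>\tau^*$, it is a fixed path $\gamma^-$ that avoids $e$. Subtracting the constant $F(\gamma^-)$, we find that the conditional mean of $Fb_e(I_e-k_eU_e)$ is
\[
b_e\big(F(\gamma^+)-F(\gamma^-)\big)\int_0^{\tau^*}(1-k_e\tau)k_ee^{-k_e\tau}d\tau
=b_e\big(F(\gamma^+)-F(\gamma^-)\big)\,\tau^*k_ee^{-k_e\tau^*}.
\]
Likewise, the conditional mean of $\1_{\{e\in\gamma\}}(1-k_e\tau_e)$ is $\tau^*k_ee^{-k_e\tau^*}$. If $\tau^*>0$, then at $\tau_e=\tau^*$ there are almost surely exactly two geodesics from $A_0$ to $n$.

Given two paths $g\ne g'$, we define a measure $\mu_{g,g'}$ on the weight configurations in which $g$ and $g'$ are the only two geodesics. Choose an edge that belongs to just one of them. Sample all the other weights, give the chosen weight the value that makes the two durations equal, and multiply by its density at that value. The constraint is linear with coefficients $\pm1$. So a change of variables with unit Jacobian shows that $\mu_{g,g'}$ does not depend on the chosen edge. Summing the computation above over $e$ gives
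\[
\E^0[FM]=\sum_{g,g'}\int\big(F(g)-F(g')\big)\sum_{e\in g\setminus g'}b_e\tau_e\,d\mu_{g,g'} .
\]
The right side of \eqref{eq:tie2} is the same expression with the integrand $\sum_{e\in g\setminus g'}\tau_e$.

If $g$ and $g'$ are the only two geodesics, they differ along a single stretch, since otherwise they could be recombined. We now compute $\mu_{g,g'}$ using the last edge $e'=(x',y)$ of $g'\setminus g$. The integrands do not involve $\tau_{e'}$. The density of $\tau_{e'}$ at the tie equals $k_{e'}$ times the probability that $\tau_{e'}$ exceeds its value at the tie. When it does, $g$ is the lineage of $n$, and $(x',y)$ is a challenge with rival path $g'$. Conversely, for any challenge, lowering $\tau_{e'}$ to $T(y)-T(x')$ almost surely makes $\gamma$ and $\gamma'$ the only two geodesics. This proves both identities. All the sums converge absolutely, by the moment bounds of Lemma~\ref{lem:rough}.
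\end{proof}

\section{Comparison with the neutral process}\label{sec:compare}

We return to the process with heritable dispersal, whose law is $\P$. It starts from a configuration that is good at $0$. We compare it with the neutral process of range $R=R(\vartheta)$, with the same initial traits and the same mutation rule.

\subsection{The likelihood ratio}
Call an edge $e=(x,y)$ \emph{tame} if $y\in J\setminus A_0$ and if the lineage of $x$, extended by $e$, has at most $D^3$ edges, each of length at most $L^2\varrho$. The root of such a lineage is at least $-L^3\varrho$, so $|\theta_x-\vartheta|\le2D^3$. Define
\[
b_e=\frac{k_{R(\theta_x)}(y-x)}{k(y-x)}-1\quad\text{if $e$ is tame},\qquad b_e=0\quad\text{otherwise}.
\]
We have $R\,\partial_R\log k_R(z)=|z|/R-1+O(R^{-2})$. Taylor's formula gives, for tame edges,
\begin{equation}\label{eq:b}
|b_e|\le\Theta^{-1+o(1)},\qquad b_e=\frac p{2\vartheta}(\theta_x-\vartheta)(|z_e|-1)+O(\Theta^{-1-c}).
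\end{equation}
Let $M$ be as in Lemma~\ref{lem:tie}.

\begin{lemma}\label{lem:transfer}
An event that is determined by time $D^2$ and holds w.h.p. under $\P^0$ also holds w.h.p. under $\P$. If $0<n\le2D\varrho$ and $F$ is a function of $\theta_n$ with $|F|\le D^4$, then $\E F=\E^0F+o(1)$ and, more precisely,
\[
\E F=\E^0F+\E^0[FM]+O(\Theta^{-1-c}).
\]
\end{lemma}

\begin{proof}
Let $\widetilde\P$ be the law of the process in which births along $e$ occur at rate $k_e(1+b_e)$. The variable $M$ is the terminal value of a compensated sum of jumps $M_t$. By Girsanov's theorem for point processes \cite{Jac}, the density process of $\widetilde\P$ with respect to $\P^0$ solves $d\Lambda=\Lambda_-\,dM$. There are at most $|J|$ jumps. Since $p<2$, the quadratic variation satisfies
\[
[M]_\infty\le\eta:=|J|\sup|b_e|^2\le\Theta^{p/2-2+o(1)}\le\Theta^{-1-c}.
\]
After localization, Doob's inequality gives $\E^0(\Lambda_\infty-1)^2\le4\eta\,\E^0\Lambda_\infty^2$. Applying it also to $\Lambda_\infty-1-M=\int(\Lambda_--1)dM$, we obtain
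\[
\E^0(\Lambda_\infty-1)^2\le8\eta,\qquad\E^0(\Lambda_\infty-1-M)^2\le32\eta^2 .
\]
By the Cauchy-Schwarz inequality, all the claims hold with $\widetilde\P$ in place of $\P$.

It remains to couple $\P$ and $\widetilde\P$, which have the same rates on tame edges. Stop at the first birth along an edge that is not tame, or at the first birth of an individual of generation $\lfloor D^3\rfloor$ or beyond $D^3\varrho/2$. Before this time all ranges are at most $5\varrho$. Also, every edge from an occupied site to a vacant site that is not tame is longer than $L^2\varrho$. These edges have total rate at most $e^{-L^2/6}$ under either law. Under $\widetilde\P$, Lemma~\ref{lem:rough} shows that w.h.p. we do not stop before time $D^2$, and that $T(n)\le D^2$. So the two processes can be coupled to agree w.h.p. up to time $D^2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:window}}

\begin{proof}
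By Lemma~\ref{lem:transfer}, we may work under $\P^0$. Lemma~\ref{lem:rough} gives $T(n)\asymp\bar n$ for $n\in\{r_0,r_1,r_0+r_1\}$. It also shows that an individual born by time $t\le D^2$ is separated by at most $C(t+L)$ generations from a root whose trait is within $H^2$ of $\vartheta$. This proves (i) and (iii).

Narrowness at $r_1$ follows from Lemma~\ref{lem:rough}.(iii). If $x\ge r_1-L^4\varrho$ is occupied at time $T(r_1)$, then $T(x)\ge T(r_1)-CL^4$ by Lemma~\ref{lem:rough}.(i). By Lemma~\ref{lem:coal}, the individuals $x$ and $r_1$ have a common ancestor born after time $T(r_1)-2H$. Their traits thus differ by at most $CH\le H^2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:selection}}

\begin{proof}
Write $F_n=\chi(\theta_n-\vartheta)$, and write $|\gamma|$ for the number of edges of the lineage of $n$.

\textbf{Step one: the neutral term.}
The events of Lemmas~\ref{lem:rough} and~\ref{lem:coal} depend only on the weights, and they hold w.h.p. On these events, the sites $r_0$, $r_1$ and $r_0+r_1$ have the same root. Moreover, each $F_n$ equals the trait of this root, minus $\vartheta$, plus the sum of at most $CD$ independent centered mutations. Hence
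\begin{equation}\label{eq:neutral}
\E^0F_{r_0+r_1}-\E^0F_{r_0}=O(\Theta^{-2}),\qquad\E^0F_{r_1}^2\le CD .
\end{equation}
With Lemma~\ref{lem:transfer}, this proves the second moment bound. It remains to estimate $\E^0[F_nM]$ for $n=r_0$ and $n=r_0+r_1$.

\textbf{Step two: a rough bound on the first order term.}
Let $\mathcal G$ be the event on which the conclusions of Lemmas~\ref{lem:rough}, \ref{lem:lineage} and~\ref{lem:coal} hold. It depends only on the weights. By the moment bounds of Lemma~\ref{lem:rough},
\begin{equation}\label{eq:bad}
\E^0\big[|\gamma|\,T(n);\,\mathcal G^c\big]\le CD^2R^{-1/4}.
\end{equation}
The challenges at a site $y$ with $|y-x'|>L^2\varrho$ have total weight at most $Ce^{-L^2/3}$. Let $\langle\cdot\rangle'$ be the bracket restricted to $\mathcal G$ and to the challenges with $|y-x'|\le L^2\varrho$.

For these challenges, the edges of $\beta$ are tame. Neither the truncation $\chi$ nor the lower bound on the trait is active along $\gamma$ or $\gamma'$. So $F_n(\gamma)-F_n(\gamma')=\theta_x-\theta_{x'}$, where $x$ is the parent of $y$. Write $e^-$ for the tail of $e$. From \eqref{eq:tie1}, \eqref{eq:b} and \eqref{eq:bad}, we get
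\begin{equation}\label{eq:first}
\E^0[F_nM]=\frac p{2\vartheta}\Big\langle(\theta_x-\theta_{x'})\sum_{e\in\beta}(\theta_{e^-}-\vartheta)\,\tau_e(|z_e|-1)\Big\rangle'+O(\Theta^{-1-c}).
\end{equation}

Consider the challenges with $T(y)\le t$, where $H^2\le t\le CD$. They involve at most $Ct$ sites $y$. All the differences of traits are at most $Ct$, and $\sum_{e\in\beta}\tau_e(|z_e|+1)\le CLt$. Their contribution to \eqref{eq:first} is therefore at most $CLt^4/\Theta$ in absolute value. In particular,
\begin{equation}\label{eq:crude}
|\E^0[F_{r_0}M]|\le\frac{CLH^8}\Theta,\qquad|\E^0[F_{r_0+r_1}M]|\le\frac{CLD^4}\Theta .
\end{equation}
Together with \eqref{eq:neutral} and Lemma~\ref{lem:transfer}, this proves the upper bound in the proposition.

\textbf{Step three: positivity.}
Let $n=r_0+r_1$. Let $\langle\cdot\rangle''$ be the further restriction to the challenges with $T(y)>H^2$. The other challenges contribute $O(LH^8/\Theta)$ to \eqref{eq:first}.

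For the remaining ones, $T(x')\ge T(y)-CL^2\ge H$. By Lemma~\ref{lem:coal}, $x'$ and $y$ have a common ancestor. So $\beta=(e_1,\dots,e_m)$ starts at their most recent common ancestor. Given the weights, the variables $\theta_x-\theta_{x'}$ and $\theta_{e_i^-}-\vartheta$ share exactly $i-1$ mutations, and the first of them is centered. The mean of their product is $\sigma^2(i-1)$. Averaging over the mutations thus turns the integrand of \eqref{eq:first} into $\sigma^2$ times
\[
\sum_{i=1}^m(i-1)\tau_{e_i}(|z_{e_i}|-1)=\sum_{j=2}^m\sum_{i=j}^m\tau_{e_i}(|z_{e_i}|-1)
\ge\frac{m(m-1)}4-CLm\ge\frac{d_\beta^2}{16}-CL^2 .
\]
Here we applied Lemma~\ref{lem:lineage}.(i) to the terminal segments of $\beta$, and then to $\beta$ itself.

By Lemma~\ref{lem:lineage}.(ii), ties are rare:
\[
\langle1\rangle''\le CDL^{-21/20}.
\]
On the other hand, on $\mathcal G$ we have $|\gamma|\ge T(n)-CL\ge cD$. Since $k_e\le 1/R$, the identity \eqref{eq:tie2} gives $\langle d_\beta\rangle\ge cD$. The challenges that we have discarded contribute at most $CH^4$ to this bracket, so $\langle d_\beta\rangle''\ge cD$. By the Cauchy-Schwarz inequality,
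\[
\langle d_\beta^2\rangle''\ge\frac{(\langle d_\beta\rangle'')^2}{\langle1\rangle''}\ge cDL^{21/20}.
\]
Therefore, for large $\Theta$,
\[
\E^0[F_nM]\ge\frac{cDL^{21/20}-CDL^{19/20}-CLH^8}{\Theta}\ge\frac{2LD}\Theta .
\]
The lower bound in the proposition now follows from \eqref{eq:neutral}, \eqref{eq:crude} and Lemma~\ref{lem:transfer}.
\end{proof}

\section{Conclusion and perspectives}

In this model, a finite carrying capacity changes the power of time in the law of the invasion. Competition acts through the genealogy: it keeps the individuals at the front so closely related that little variation is left for spatial sorting.

The coalescence time $(\log N)^3$ predicted in \cite{BDMM} suggests that $\dot\theta$ is of order $(\log\theta)^3/\theta$. We therefore conjecture that the front is of order $t^{1+p/4}(\log t)^{3p/4}$, almost surely and for every initial trait. A proof would need sharp asymptotics for $\langle d_\beta^2\rangle$. It would also need an argument that restores a good configuration after an unsuccessful window.

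We expect the same exponent for the models of \cite{CM}, in which individuals diffuse throughout their lives and die from competition. Our proof does not cover them, since both the likelihood ratio and the formula for ties use the fact that dispersal takes place at birth.

\end{document}
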